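\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{thm1}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{emf}[thm]{}

\def\lcm{\operatorname{lcm}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\p{\partial}

\begin{document}
\title[Vassiliev invariants of Legendrian and framed knots]
{A criterion for the isomorphism of the groups of Vassiliev invariants of
Legendrian and of framed knots in closed contact $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.~Chernov proved that in a cooriented contact $3$-manifold Legendrian knots
have the same Vassiliev invariants as knots nowhere tangent to a fixed
coorienting vector field. Two stronger statements have been considered. One
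says that all these invariants come from framed knots, and was known to hold in
some cases and to fail in others. The other, conjectured by R.~Benedetti and
C.~Petronio, allows the vector field to vary with the knot.

We decide both statements for every closed cooriented contact $3$-manifold and
every component of its space of Legendrian curves. The answer is a divisibility
condition on three integers computed from the Euler class. In particular, the
conjecture of Benedetti and Petronio is false, already in order one.
\end{abstract}
\maketitle

\section{Introduction}
We begin with an account of the results. Notions used here without explanation
are defined in Section~\ref{definitions}.

Let $(M,C)$ be a contact $3$-manifold, with $C$ cooriented by a vector field
$V_C$. The structure of a Legendrian knot can be forgotten in three steps.
First, the knot is \emph{pseudo-Legendrian}, that is, nowhere tangent to $V_C$.
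Next, the field may be allowed to move: a \emph{weak pseudo-Legendrian knot} is
a pair $(K,W)$, where $W$ is a nonvanishing field homotopic to $V_C$ and $K$ is
nowhere tangent to $W$, and an isotopy is a path of such pairs. Finally, one
may keep only the framing that $W$ induces on $K$.

Let $\cL$ be a component of the space of Legendrian curves. Let $\cL_p$,
$\cL_w$, $\cF$ be the corresponding components of the spaces of
pseudo-Legendrian, weak pseudo-Legendrian, and framed curves. The groups of
invariants of order $\leq n$ with values in an Abelian group $\cA$ are related
by the restriction homomorphisms
\begin{equation}\label{chain}
V_n^{\cF}\longrightarrow V_n^{\cL_w}\longrightarrow V_n^{\cL_p}
\longrightarrow V_n^{\cL}.
\end{equation}

Fuchs and Tabachnikov~\cite{FT} identified the two outer groups for the
standard $\R^3$ and $\cA=\C$, and Hill~\cite{Hill} did so for $ST^*\R^2$.
Chernov~\cite{Ch1} proved that $V_n^{\cF}\to V_n^{\cL}$ is an isomorphism if
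the Euler class of $C$ vanishes on all tori swept out by curves from $\cF$. He
also gave examples, in $S^1\times S^2$ and in circle bundles over nonorientable
surfaces, where it is not onto.

Benedetti and Petronio~\cite{BP1} conjectured that $V_n^{\cL_w}\to V_n^{\cL}$
is always an isomorphism; see also~\cite[Section 12.1]{Oht}. The main theorem
of Chernov's paper~\cite{Ch2} is that the last arrow in~\eqref{chain} is always
an isomorphism. That paper leaves the conjecture open and suggests that it
should have a counterexample. Later Cahn and Chernov~\cite{CC} classified the
pseudo-Legendrian knots of a given framed type in terms of its framed
self-isotopies; for links see~\cite{CCC}. We know of no earlier counterexample
to the conjecture, and of no earlier homological condition that is necessary
and sufficient for either isomorphism.

Here we give such conditions for all closed $M$. Let $h:H_2(M)\to\Z$ be half of
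the Euler class of $C$, and let $w:H_2(M)\to\Z$ be the intersection number with
a curve $K\in\cF$. A loop $\beta$ in $\cF$ sweeps out a torus, whose class we
denote by $T(\beta)\in H_2(M)$. Define integers $b,c,d\geq0$ by
\begin{gather*}
b\Z=w(\ker h),\qquad d\Z=\{h(T(\beta))\mid \beta\text{ a loop in }\cF\},\\
c\Z=\{h(T(f_t\circ K))\mid f_t\text{ a loop of diffeomorphisms of $M$ based at
the identity}\}.
\end{gather*}
Thus $d$ divides $c$, and the sufficient condition of~\cite{Ch1} is $d=0$.

\begin{thm1}\label{first}
Let $M$ be closed.
\begin{description}
\item[a] The homomorphism $V_n^{\cF}\to V_n^{\cL}$ is an isomorphism for all
$n$ and $\cA$ if and only if $c=d$.
\item[b] The homomorphism $V_n^{\cL_w}\to V_n^{\cL}$ is an isomorphism for all
$n$ and $\cA$ if and only if $c$ divides $\lcm(b,d)$.
\end{description}
\end{thm1}
See Theorem~\ref{isomorphism}, of which these statements and the theorem
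of~\cite{Ch2} for closed $M$ are three special cases. (We use the theorem
of~\cite{Ch2} in the proof and do not reprove it.) Theorem~\ref{formula}
computes $c$ from the center of $\pi_1(M)$ or from the spherical classes, so no
knowledge of the diffeomorphism group is needed.

In particular, the conjecture of Benedetti and Petronio fails on the product of
a circle and a surface of genus at least two. There are also components where
Legendrian and framed knots have the same $\Z$-valued and $\C$-valued Vassiliev
invariants, but different invariants with values in a finite group.
See~\ref{examples}.

\section{Conventions and definitions}\label{definitions}
All manifolds and maps are smooth. From now on $M$ is closed and connected, and
is oriented by $C$. We write $\pi=\pi_1(M)$, and $Z(g)$ for the centralizer of
$g\in\pi$. The only multiple of $0$ is $0$, and $\lcm(s,d)$ is the nonnegative
generator of $s\Z\cap d\Z$.

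The Euler class $e$ of $C$ is even because $M$ is parallelizable, so $h=e/2$
takes integer values. For a loop $\beta$ in $\cF$ we abbreviate $h(T(\beta))$
to $h(\beta)$. Let $\Sigma\subset H_2(M)$ be the image of $\pi_2(M)$. It is a
direct summand of the free group $H_2(M)$. The spheres
$\mathrm{pt}\times S^2$ in the $S^1\times S^2$ summands of $M$ form a basis of
$\Sigma$, and we call them the \emph{basis spheres}.

A \emph{curve} is an immersion $S^1\to M$, and a \emph{framing} is a
nonvanishing normal field along it. A \emph{singular knot} is a curve that is
embedded except for finitely many, possibly zero, transverse double points.
Each double point has a positive and a negative resolution. An isotopy
invariant of knots has \emph{order $\leq n$} if its alternating sum over the
resolutions of any singular knot with $n+1$ double points is zero. It is a
\emph{Vassiliev invariant} if this holds for some $n$. These definitions apply
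to each of the four spaces in~\eqref{chain}, and to any covering space of
$\cF$.

\subsection{Comparison of the groups of invariants of order $\leq n$}
In a chart where $V_C$ is vertical, a pseudo-Legendrian curve is given by a
knot diagram. Let $RK$ be obtained from $K$ by inserting two small kinks that
turn in the same direction and have opposite writhes. The operation $R$ is
well defined and invertible on isotopy classes of singular pseudo-Legendrian
knots, and $K$ is joined to $RK$ by a framed isotopy inside a small ball.
Moreover, $R^m\cL_p=\cL_p$ exactly when $m\in d\Z$. See~\cite{Ch2,CC}.

\begin{thm}\label{period}
For $m\in d\Z$ the following statements are equivalent.
\begin{description}
\item[I] $c$ divides $m$.
\item[II] Every knot $K\in\cL_p$ is pseudo-Legendrian isotopic to $R^mK$.
\item[III] $x(R^mK)=x(K)$ for all $n$, all $\cA$, all $x\in V_n^{\cL_p}$ and
all knots $K\in\cL_p$.
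\end{description}
If $c$ does not divide $m$, then {\rm III} fails for some finite $\cA$. If in
addition $h(\Sigma)=0$, then it fails for $n=1$ and every $\cA\neq0$.
\end{thm}

\begin{thm}\label{formula}
If $\pi_2(M)=0$, then $c\Z$ is the set of values of $h$ on the tori spanned by
$K$ and a central element of $\pi$. If $\pi_2(M)\neq0$, then $c\Z$ is generated
by the numbers
\[
h(S)w(S')-h(S')w(S),\qquad S,S'\in\Sigma.
\]
\end{thm}

Theorems~\ref{period} and~\ref{formula} are proved in
Section~\ref{proofperiod}.

For an integer $s\geq0$ let $V_n^{(s)}$ be the group of invariants of order
$\leq n$ of pseudo-Legendrian knots from $\bigcup_{i\in\Z}R^{si}\cL_p$ that are
unchanged by $R^s$.

\begin{thm}\label{isomorphism}
There are canonical identifications $V_n^{(0)}=V_n^{\cL_p}$,
$V_n^{(b)}=V_n^{\cL_w}$ and $V_n^{(1)}=V_n^{\cF}$. For every $s$ the
restriction $V_n^{(s)}\to V_n^{\cL}$ is injective. It is an isomorphism for all
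$n$ and $\cA$ if and only if $c$ divides $\lcm(s,d)$.
\end{thm}

This is deduced from Theorem~\ref{period} in Section~\ref{proofisomorphism}.

\begin{emf}\label{examples}\emph{Examples.}
By a theorem of Lutz, every even class in $H^2(M)$ is the Euler class of a
cooriented contact structure; see~\cite{Ch1}.

(1) Let $M=F\times S^1$, where $F$ is a closed oriented surface of genus at
least two. Let $e$ be dual to twice a nonseparating simple curve in $F$, and
let $K$ be the $S^1$ fiber. Then $b=d=1$. The center of $\pi$ is generated by
$K$, so $c=0$. Hence $V_1^{\cL_w}\to V_1^{\cL}$ is not onto for any
$\cA\neq0$, which disproves the conjecture of~\cite{BP1}.

(2) If $M=T^3$, then $c=d$ always. So $V_n^{\cF}=V_n^{\cL}$ for every
cooriented contact structure and every $\cL$, including those with $d\neq0$.

(3) Let $M=(S^1\times S^2)\#(S^1\times S^2)$. Let the values of $h$ on the
basis spheres be $1,0$, and let those of $w$ be $0,q$, with $q>1$. Then $d=1$
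and $c=q$. So $V_n^{\cF}\to V_n^{\cL}$ is not onto for some $n$ and some finite
$\cA$. It is an isomorphism for every torsion free $\cA$; see~\ref{torsionfree}.

If $q$ is a prime power, Theorem~\ref{period} also gives a framed knot type
that contains exactly $q$ isotopy classes from $\cL_p$. Cahn and
Chernov~\cite{CC} asked whether this number can differ from $1$ and $\infty$.
\end{emf}

\section{Proofs}
\subsection{Proof of Theorem~\ref{isomorphism}}\label{proofisomorphism}

\begin{emf}\label{facts}\emph{Facts from the work of Cahn and Chernov.}
Let $\alpha$ be a path in $\cF$ with pseudo-Legendrian ends. The velocity
vectors give a nonvanishing section of $TM/V_C\cong C$ over the boundary of the
annulus swept out by $\alpha$. Let $h(\alpha)$ be half of its relative Euler
number. This number is additive, vanishes on pseudo-Legendrian paths, and agrees
with the earlier definition on loops. Replacing $R$ by its inverse if
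necessary, we may assume that $h=1$ on the local isotopy from $K$ to $RK$.

\begin{description}
\item[1] If $\alpha$ is a framed homotopy (resp.\ isotopy) between
pseudo-Legendrian curves (resp.\ knots) $K$ and $K'$, then $h(\alpha)\in\Z$,
and $K'$ is pseudo-Legendrian homotopic (resp.\ isotopic) to $R^{h(\alpha)}K$.
\item[2] Every singular framed knot is isotopic to a pseudo-Legendrian one. If
near the double points it is already pseudo-Legendrian and framed by $V_C$,
then the isotopy can be taken to be constant there.
\end{description}

Indeed, by~\cite[Sections 3 and 4]{CC}, $K'$ is equivalent to some $R^iK$, and
$R^jK$ is equivalent to $K$ exactly when $j$ is the value of $h$ on a framed
self-homotopy (resp.\ self-isotopy) of $K$. Closing up $\alpha$ by the local
isotopy gives {\bf 1}. For {\bf 2}, perturb the knot and correct its framing by
adding kinks.
\end{emf}

\begin{lem}\label{weak}
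Let $K,K'\in\cF$ be pseudo-Legendrian knots. They are weakly isotopic if and
only if $K'$ is pseudo-Legendrian isotopic to $R^iK$ for some $i\in b\Z$. The
``only if'' part also holds for homotopy of curves. Every singular weak
pseudo-Legendrian knot is weakly isotopic to one whose field is $V_C$.
\end{lem}

\begin{emf}\emph{Proof of Lemma~\ref{weak}.}
Let $\alpha=(K_t)$ be a path in $\cF$. Let $W=(W_t)$ be a path of nonvanishing
fields such that, for $t=0,1$, the field $W_t$ is nowhere tangent to $K_t$ and
induces its framing. Define $h(\alpha,W)$ as in~\ref{facts}, using $TM/W_t$. It
vanishes if every $K_t$ is nowhere tangent to $W_t$.

Conversely, suppose that $\alpha$ is an isotopy and $h(\alpha,W)=0$. Along the
track of $\alpha$ in $M\times[0,1]$, the field $W$ and the framing are
nonvanishing sections of $TM$, linearly homotopic on the boundary. The
obstruction to extending this homotopy is half of the difference of the
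relative Euler numbers of their quotient bundles, and both numbers are zero. By
homotopy extension, $W$ can be deformed with fixed ends so that $(K_t,W_t)$ is
a weak isotopy.

Now let $(K,W_0)$ be a singular weak knot. By the flow box theorem, an ambient
isotopy applied to both $K$ and $W_0$ makes $W_0=V_C$ near the double points.
Since $\pi_1(S^2)=0$, there is a path $W$ from $W_0$ to $V_C$ that is constant
there. Take $\alpha$ from fact {\bf 2}. The preceding argument applies
separately to each arc between double points, and the obstruction on an arc is
removed by applying a power of $R$ on that arc. This proves the last assertion.

Next let $W$ be a loop based at $V_C$. The Euler class of $TM/W$ on
$M\times S^1$ is even, so it has the form $e+2a\times[dt]$ with $a\in H^1(M)$.
Its square is $p_1(TM)=0$, so $e\cup a=0$. Thus the class $F\in H_2(M)$ dual to
$a$ lies in $\ker h$.

Every $F\in\ker h$ arises in this way. It suffices to check this for a
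primitive class, which is represented by a connected embedded surface
$F$~\cite{MP}. Since $C|_F$ is trivial, we can trivialize $TM$ over a collar
$F\times[0,1]$ so that $V_C$ is constant. Let $\sigma:[0,1]^2\to S^2$ have
degree $\pm1$ and send the boundary to $V_C$. Put $W_t(y,r)=\sigma(r,t)$ on the
collar and $W_t=V_C$ elsewhere.

Finally, the track of $\alpha$ in $M\times S^1$, closed up by the reversed
annulus of $\alpha$ in $M\times\{0\}$, is homologous to $\pm K\times S^1$.
Hence $h(\alpha,W)=h(\alpha)\pm w(F)$. So a loop $W$ with $h(\alpha,W)=0$
exists exactly when $h(\alpha)\in b\Z$. The first two assertions now follow
from fact {\bf 1}.\qed
\end{emf}

\begin{emf}\emph{End of the proof of Theorem~\ref{isomorphism}.}
By Lemma~\ref{weak}, the knot types in $\cL_w$ are the knot types in
$\bigcup_iR^{bi}\cL_p$ modulo $R^b$, and every singular knot in $\cL_w$ is
represented in this union. Hence $V_n^{\cL_w}=V_n^{(b)}$. In the same way,
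facts {\bf 1} and {\bf 2} give $V_n^{\cF}=V_n^{(1)}$.

An element of $V_n^{(s)}$ is determined by its restriction to $\cL_p$. An
invariant $x\in V_n^{\cL_p}$ is such a restriction exactly when it is unchanged
by $R^{\lcm(s,d)}$; the extension is $R^{si}K\mapsto x(K)$. Since
$V_n^{\cL_p}\to V_n^{\cL}$ is an isomorphism~\cite{Ch2}, it remains to apply
Theorem~\ref{period} with $m=\lcm(s,d)$.\qed
\end{emf}

\subsection{Some propositions on loops of framed curves}
Fix a framed knot $K_0\in\cF$ and let $k\in\pi$ be its class. We regard points
of the universal covering $\widetilde\cF$ as paths $\alpha$ starting at $K_0$.
A loop $\beta\in\pi_1(\cF)$ acts by $\alpha\mapsto\beta\alpha$. Put
$\widehat\cF=\widetilde\cF/\ker h$; its deck group over $\cF$ is $d\Z$.

\begin{prop}\label{cover}
The group $V_n^{\cL_p}$ is isomorphic to the group of invariants of order
$\leq n$ of knots in $\widehat\cF$. Statement {\rm III} holds if and only if
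all Vassiliev invariants on $\widehat\cF$ are fixed by the deck transformation
$m$.
\end{prop}

\begin{emf}\emph{Proof of Proposition~\ref{cover}.}
Since $h$ vanishes on loops in $\cL_p$, the inclusion into $\cF$ lifts to a map
$\iota:\cL_p\to\widehat\cF$. A path $\alpha$ in $\cF$ between $K,K'\in\cL_p$
lifts to a path from $\iota(K)$ to $\iota(K')$ exactly when $h(\alpha)=0$. By
fact {\bf 1}, $\iota$ is injective on knot types.

Join a point of $\iota(\cL_p)$ to a given singular knot in $\widehat\cF$.
Prolong this path by an isotopy to a pseudo-Legendrian singular knot, and then
by local isotopies until $h=0$. By fact {\bf 1} its end lies in
$\iota(\cL_p)$. So $\iota$ is onto on types of singular knots, which gives the
isomorphism.

The local isotopy from $K$ to $R^mK$, followed by a path in $\cL_p$ back to
$K$, is a loop with $h=m$. Thus, up to isotopy, $\iota(K)$ and $\iota(R^mK)$
differ by the deck transformation $m$.\qed
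\end{emf}

\begin{emf}\label{loops}\emph{The group $\pi_1(\cF)$.}
By the Smale--Hirsch theorem, $\cF$ is weakly equivalent to a component of the
free loop space of $M\times SO(3)$. So the \emph{trace} of the base point is an
epimorphism $\pi_1(\cF)\to Z(k)$. Its kernel is generated by the rotation of
the framing and by \emph{sphere loops}, in which a short arc of $K_0$ sweeps
out an element of $\pi_2(M)$.

It follows that $T(\pi_1(\cF))\supset\Sigma$. Modulo $\Sigma$, the value of $T$
on a loop with trace $\gamma$ is the class $T(k,\gamma)$ of any torus spanned
by $k$ and $\gamma$. This class is additive in each argument and invariant
under simultaneous conjugation. It is zero if $k$ and $\gamma$ generate a
cyclic group. Let $h(\Sigma)=d_0\Z$. We obtain a homomorphism
\[
\bar h:Z(k)\to\Z/d_0\Z,\qquad \bar h(\gamma)=h(T(k,\gamma)).
\]

Suppose that $T(\pi_1(\cF))\neq\Sigma$. Then $k\neq1$ and $Z(k)$ is not cyclic.
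By the description of centralizers in free products, after a conjugation
$Z(k)\subset\pi_1(N)$ for an irreducible summand $N$ of $M$. In particular,
$w(\Sigma)=0$ in this case.
\end{emf}

Let $c_0\geq0$ generate the group that Theorem~\ref{formula} claims to be
$c\Z$.

\begin{prop}\label{diffeo}
$c$ divides $c_0$.
\end{prop}

\begin{emf}\emph{Proof of Proposition~\ref{diffeo}.}
If $\pi$ is finite, then $H_2(M)=0$ and $c_0=0$. Let $M$ be aspherical, and let
$z\neq1$ be central in $\pi$. Then $M$ is Seifert fibered~\cite{CJ,Gabai}. If
$M$ is flat, $z$ is the translation by a vector fixed by the holonomy, and we
use the flow of the corresponding parallel field. Otherwise $z$ is a power of
the regular fiber, and the fibers are the orbits of a circle action;
see~\cite{Scott}. In both cases $z$ is the trace of a loop of diffeomorphisms.

Let $\pi_2(M)\neq0$. By bilinearity it suffices to treat two distinct basis
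spheres $S_1,S_2$. Join them by an arc, and identify a regular neighborhood of
the union with $P=B\setminus\operatorname{int}(B_1\cup B_2)$. Here $B$ is a
round ball, $B_i$ is a small ball with center $o_i$, the ball $B_2$ is
concentric with $B$, and $\p B_i$ represents $S_i$ for a suitable orientation.

Keep $B_2$ fixed and translate $B_1$ so that its center runs once over the
sphere about $o_2$ through $o_1$. Parametrize this family by $D^2/\p D^2$. By
isotopy extension it is induced by diffeomorphisms $f_u$ of $B$, $u\in D^2$,
fixed near $\p B$, with $f_u=\mathrm{id}$ for one $u\in\p D^2$. For
$u\in\p D^2$ they are the identity near $B_1\cup B_2$. So they give a loop of
diffeomorphisms of $M$ supported in $P$.

Under this loop an arc of $K\cap P$ with ends $y_0,y_1\in\p P$ sweeps out a
$2$-cycle in $P$. Its coefficient at $[\p B_i]$ is its winding number about
$o_i$. The direction of $f_u(y)-f_u(o_i)$ is defined for all $u\in D^2$ and all
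$y$ on the arc. Hence, up to a common sign, this winding number is
$\delta_i(y_1)-\delta_i(y_0)$, where $\delta_i(y)$ is the degree of that
direction as a map $D^2/\p D^2\to S^2$.

We have $\delta_2=1$ on $\p B_1$ and $\delta_1=-1$ on $\p B_2$, and all other
values on $\p P$ are zero. Summing over the arcs gives
\[
T=\pm\bigl(w(S_1)S_2-w(S_2)S_1\bigr).
\]
Applying $h$ finishes the proof.\qed
\end{emf}

\subsection{Invariants of order one}
Counting crossing changes with labels in $\pi$ is a well-known method;
see~\cite{KL1,Sch,Ch1}. Our task is to find a label that is never met along a
loop in $\cF$ and has a small stabilizer.

\begin{prop}\label{orderone}
Let $m\in d\Z$. Assume either that $\pi_2(M)=0$ and $m\notin c_0\Z$, or that
$\pi_2(M)\neq0$ and $m\notin d_0\Z$. Then for every $\cA\neq0$ some invariant
of order one on $\widehat\cF$ is not fixed by the deck transformation $m$.
\end{prop}

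\begin{emf}\label{labels}\emph{Proof of Proposition~\ref{orderone}: reduction
to the choice of a label.}
A path $\alpha$ from $K_0$ to $K$ determines a lift
$\widetilde K:\R\to\widetilde M$ with $\widetilde K(s+1)=k\widetilde K(s)$. A
double point of $K$ gives $s<t<s+1$ and $g\in\pi$ with
$\widetilde K(t)=g\widetilde K(s)$. Replacing $(s,t)$ by $(t,s+1)$ replaces $g$
by $kg^{-1}$.

Let $D$ be the quotient of $\pi$ by the equivalence relation generated by
$g\sim kg^{-1}$. If $\pi_2(M)\neq0$, impose also $g\sim g^{-1}$. The class
$[g]\in D$ is the \emph{label} of the double point. The group $Z(k)$ acts on
$D$ by conjugation.

For a generic path $\alpha$ ending at a knot, let $v(\alpha)\in\Z[D]$ be the
signed sum of the labels of its crossing changes. Each coefficient is an
intersection number with a closed cooriented hypersurface in $\widetilde\cF$,
so it is unchanged by homotopy of $\alpha$. Thus $v$ is an invariant of order
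one on $\widetilde\cF$. For a loop $\beta$ with trace $\gamma$,
\begin{equation}\label{cocycle}
v(\beta\alpha)=v(\beta)+\gamma\, v(\alpha).
\end{equation}

It suffices to find $g\in\pi$ with two properties.
\begin{description}
\item[i] No label in the $Z(k)$-orbit of $[g]$ occurs in $v(\beta)$ for any
loop $\beta$.
\item[ii] No $\gamma\in Z(k)$ with $\bar h(\gamma)=m$ fixes $[g]$.
\end{description}
Indeed, let $x(\alpha)$ be the sum of the coefficients of $v(\alpha)$ over the
orbit of $[g]$ under $\ker\bar h$. By~\eqref{cocycle} and {\bf i}, $x$ descends
to $\widehat\cF$. Let $\alpha$ be a finger move with one crossing change,
labeled $[g]$. Then $x(\alpha)=\pm1$, while $x(\beta\alpha)=0$ for
$h(\beta)=m$ by {\bf ii}. Multiply $x$ by a nonzero element of $\cA$.

By~\eqref{cocycle}, property {\bf i} need only be checked on generators of
$\pi_1(\cF)$.
\end{emf}

\begin{emf}\emph{The case $\pi_2(M)\neq0$.}
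Since $m\notin d_0\Z$, we have $T(\pi_1(\cF))\neq\Sigma$. By~\ref{loops} we can
write $M=N\#N'$, with $N$ irreducible, $Z(k)\subset\pi_1(N)$, and $K_0$ in the
punctured $N$. Since $\pi_2(M)\neq0$, there is an element $g\neq1$ in
$\pi_1(N')$.

The class $[g]$ consists of the elements $k^ig^{\pm1}k^j$. By the normal form
in a free product, only powers of $k$ in $Z(k)$ fix it. This gives {\bf ii}.

The group $\pi_1(\cF)$ is generated by sphere loops and by loops in the
punctured $N$. The latter involve only labels from $\pi_1(N)$. As a
$\pi$-module, $\pi_2(M)$ is generated by embedded spheres $S$ disjoint from
$K_0$. So we need only the sphere loops in which a finger is pushed from $K_0$
along an arc to $S$, its tip is swept over $S$, and the finger is withdrawn.

The tip meets the rest of the curve where the arc crosses $S$. Each such point
gives two crossing changes, one with each strand of the finger. Their signs are
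opposite. One strand precedes the tip and the other follows it, so their labels
are $[y]$ and $[y^{-1}]$ for some $y\in\pi$ (compare the computation of the Dax
invariant in~\cite{Kos}). They cancel in $\Z[D]$. Restoring the framing
involves only the label $[1]$. This proves {\bf i}.
\end{emf}

\begin{emf}\emph{The case $\pi_2(M)=0$.}
Now $\bar h$ is integer valued and nonzero. Hence $H_2(M)\neq0$, the manifold
$M$ is aspherical, $k\neq1$, and $Z(k)$ is not cyclic.

Suppose that $\gamma\in Z(k)$ fixes $[g]$. After multiplying $\gamma$ by a
power of $k$, either $\gamma\in Z(g)$ or $\gamma g\gamma^{-1}=kg^{-1}$. In the
second case $k^{-1}\gamma^2\in Z(g)$, and $g^2$ is homologous to $k$. So
{\bf ii} holds provided that
\begin{equation}\label{small}
\bar h\bigl(Z(k)\cap Z(g)\bigr)\subset c_0\Z,
\end{equation}
and that either the left side is zero or $g^2$ is not homologous to $k$.

We use geometrization; see~\cite{AFW}. The manifold $M$ is not hyperbolic,
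since $Z(k)$ is not cyclic.

\smallskip
\emph{Suppose that $M$ has a nontrivial JSJ decomposition and is not finitely
covered by a torus bundle.} By~\cite[Lemma 2.4]{WZ}, the fixed set of any
nontrivial element of $\pi$ in the Bass--Serre tree has diameter at most $4$.
If $k$ had no fixed point, $Z(k)$ would act faithfully by translations on its
axis, and would be cyclic. So $Z(k)$ preserves the bounded fixed set of $k$,
and fixes a vertex $o$.

Choose $K_0$ in the corresponding piece. By~\ref{loops} every loop in $\cF$ can
be deformed into this piece, so the elements representing its labels fix $o$.
Choose $g$ that moves $o$ by more than $4$. Then {\bf i} holds. Also
$Z(k)\cap Z(g)$ fixes both $o$ and $go$, so it is trivial, and {\bf ii} holds.

\smallskip
In the remaining cases $M$ is Seifert fibered over a hyperbolic orbifold, or
$\pi$ is virtually polycyclic. In the latter case $M$ is a torus bundle, by
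Stallings' fibration theorem, since $H^1(M)\neq0$. In all these cases $Z(k)$ is
polycyclic or has index at most two in $\pi$. So $\pi_1(\cF)$ is finitely
generated, and {\bf i} fails for only finitely many orbits. Each orbit meets at
most two conjugacy classes of $\pi$.

If $c_0\neq0$, then $k$ has infinite order in $H_1(M)$, because $T(\cdot,z)$ is
a homomorphism on $\pi$ for central $z$. In that case $g^{2j}$ is homologous to
$k$ for at most one $j$. It is therefore enough to find $g$ whose positive
powers are pairwise nonconjugate, and infinitely many of whose powers
satisfy~\eqref{small}.

\smallskip
\emph{Torus bundles with monodromy $A$ of trace $\neq2$.} Write
$\pi=\Z^2\rtimes_A\langle g\rangle$ and $k=ag^i$ with $a\in\Z^2$. If $j$ is
prime to $6$, then $1$ is not an eigenvalue of $A^j$, so
$Z(g^j)=\langle g\rangle$. Suppose that $g^l$ commutes with $k$, where
$l\neq0$. Then $A^la=a$.

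If $A^l$ is the identity, $g^l$ is central. If $a=0$, then $\bar h(g^l)=0$.
Otherwise $A^l$ is a nontrivial unipotent matrix, which forces $Aa=-a$.
Conjugating by $g$ then shows that $T(k,g^l)=T(a,g^l)$ equals its own negative,
so it is zero. Thus $g^j$ satisfies~\eqref{small}.

\smallskip
\emph{The other cases.} The identity monodromy does not occur, since $c_0=d$
for $T^3$. So $M$ is a nontrivial circle bundle over $T^2$, or is Seifert
fibered over a hyperbolic orbifold. Let $f$ be the regular fiber and
$\Gamma=\pi/\langle f\rangle$. For $a\notin\langle f\rangle$ the image of
$Z(a)$ in $\Gamma$ is cyclic. In the first case this holds because commuting
elements have proportional images in $\Z^2$. In the second it holds because
$\Gamma$ acts discretely and without reflections on the hyperbolic plane.

Choose $g$ of infinite order in $\Gamma$ as follows.
\begin{itemize}
\item If $f$ is not central, require $gfg^{-1}=f^{-1}$.
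\item If $f$ is central and $k\in\langle f\rangle$, require $\bar h(g)=0$.
\item If $k\notin\langle f\rangle$, require that no cyclic subgroup of $\Gamma$
contain the images of both $k$ and a positive power of $g$.
\end{itemize}
The second requirement can be met because $\bar h$ then factors through
$\Gamma$, and the kernel of any homomorphism $\Gamma\to\Z$ has elements of
infinite order. The third is clear for $\Z^2$, and in the hyperbolic case is
met by conjugating $g$ to move its axis. The positive powers of $g$ are
pairwise nonconjugate in $\Gamma$. Let $j$ be odd.

If $k\notin\langle f\rangle$, then $Z(k)\cap Z(g^j)$ lies in
$\langle f\rangle\cap Z(g^j)$. This group is central if $f$ is central, and is
trivial otherwise.

If $k\in\langle f\rangle$, then $\bar h(f)=0$. Also $\bar h(g^2)=0$, either by
the choice of $g$, or because conjugation by $g$ takes $T(k,g^2)$ to
$T(k^{-1},g^2)$. Every element of $Z(g^j)$ has a nonzero power in
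$\langle f,g^2\rangle$, so $\bar h$ vanishes on $Z(k)\cap Z(g^j)$.

In both cases $g^j$ satisfies~\eqref{small}. This proves
Proposition~\ref{orderone}.\qed
\end{emf}

\subsection{Invariants obtained from torsion}
Sphere loops do not move labels, so other invariants are needed to detect them.
We build these from the twisted Alexander invariant of Wada~\cite{Wada},
evaluated at roots of unity. Torsion was applied to pseudo-Legendrian knots in
a different way in~\cite{BP2}.

Fix a prime $p$. Let $\xi$ be a root of unity of $p$-power order, large enough
for the roots of unity below to be powers of $\xi$. Call a $\Z[\xi]$-valued
invariant of knots in $\widetilde\cF$ \emph{admissible} if, for every singular
knot with $s$ double points, its values on the resolutions
$\sigma\in\{0,1\}^s$ are given by a polynomial over $\Z[\xi]$ in
$(1-\xi)\sigma_1,\dots,(1-\xi)\sigma_s$.

Admissible invariants form a ring. Only monomials containing all the variables
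survive in the alternating sum, so this sum is divisible by $(1-\xi)^s$. Hence
an admissible invariant, reduced modulo $(1-\xi)^{n+1}$, has order $\leq n$ and
takes values in a finite group.

\begin{lem}\label{eigen}
Let $q>1$ be a power of $p$ with $w(\Sigma)\subset q\Z$. Let
$\psi:H_2(M)\to\C^*$ be a character of order $q$ whose restriction to $\Sigma$
also has order $q$. Then there is a nonzero admissible invariant $x$ such that
\[
x(\beta\alpha)=\psi(T(\beta))\,x(\alpha)\quad\text{for all }\beta\in\pi_1(\cF).
\]
\end{lem}

\begin{emf}\emph{Proof of Lemma~\ref{eigen}: a representation.}
For some basis sphere $S$, the number $\zeta=\psi(S)$ is a primitive $q$-th
root of unity. By Poincar\'e duality there is an embedded loop $g$, disjoint
from $K_0$ and meeting $S$ once, with $\psi(F)=\zeta^{g\cdot F}$ for all
$F\in H_2(M)$. A neighborhood of $g\cup S$ gives splittings
$M=M'\#(S^1\times S^2)$ and $\pi=\pi_1(M')*\langle g\rangle$.

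The class in $H^2(M;\Z/q)$ dual to $K_0$ vanishes on $\Sigma$. So it comes from
$H^2(\pi;\Z/q)$, and hence from $H^2(\pi_1(M');\Z/q)$ by the retraction that
kills $g$. Fundamental groups of closed orientable $3$-manifolds are good in
the sense of Serre. This follows from~\cite[Theorem B]{WZ} and the work of Agol
and Wise; see~\cite{AFW}. In particular, every class in $H^2(\pi_1(M');\Z/q)$
vanishes on some normal subgroup of finite index.

We obtain a regular covering of $M$, of finite degree $r$, in which all lifts
of $g$ are closed and the preimage of $K_0$ bounds a chain modulo $q$.
Intersection with this chain is a $\Z/q$-valued character $\chi_0$ of the
complement of the preimage, equal to $1$ on meridians. Adding lifts of $S$ to
the chain makes $\chi_0$ vanish on the lifts of $g$.

Let $\rho:\pi_1(M\setminus K_0)\to U(r)$ be induced from $\zeta^{\chi_0}$. Its
entries lie in $\Z[\zeta]$, it sends meridians to the scalar $\zeta$, and
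$\rho(g)=1$.

Let $\alpha$ be a path from $K_0$ to $K$, and let $A$ be the annulus it sweeps
out, with $\p A=K-K_0$. For a loop $l$ missing $K\cup K_0$ put
\[
\rho^\alpha(l)=\zeta^{l\cdot A}\rho(l).
\]
When $l$ crosses $K_0$, the changes in the two factors cancel. Thus
$\rho^\alpha$ is a representation of $\pi_1(M\setminus K)$, and it sends
meridians to $\zeta$. It depends only on the homotopy class of $\alpha$, and is
carried along by isotopies of $K$. For a loop $\beta$, with $T(\beta)$ oriented
in the same way as $A$,
\begin{equation}\label{monodromy}
\rho^{\beta\alpha}(l)=\zeta^{l\cdot T(\beta)}\rho^\alpha(l).
\end{equation}
\end{emf}

\begin{emf}\emph{The invariant.}
Let $E_K$ be the exterior of a knot $K$, and let $\theta$ be a unitary
representation of $\pi_1(E_K)$ of rank $r$ that sends meridians to $\zeta$.
Take a presentation complex that is simple homotopy equivalent to $E_K$ and has
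a meridian $\mu$ among its generators. Let $J$ be the square matrix obtained by
applying $\theta$ to the Fox matrix with the column of $\mu$ deleted. Put
$\Delta(K,\theta)=|\det J|^2$.

If $E_K$ is $\theta$-acyclic, this number equals
$|1-\zeta|^{2r}|\tau(E_K,\theta)|^2$, where $\tau$ is the Reidemeister torsion.
Otherwise it is zero. See~\cite{KL2,Tur}. So it is independent of the choices.
Define
\[
x(\alpha)=\sum_{\chi\in H^1(M;\Z/q)}\zeta^{-\chi(g)}\,
\Delta(K,\rho^\alpha\zeta^\chi).
\]
By~\eqref{monodromy}, $x(\beta\alpha)=\zeta^{g\cdot T(\beta)}x(\alpha)$, as
required.

We check admissibility. The exterior of a resolution of a singular knot is
obtained from the exterior of the singular knot by attaching one $2$-handle for
each double point. The attaching curve lies in the four-holed sphere around
that point, on whose fundamental group the representation takes values in the
scalars $\zeta^i$.

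The attaching curves for the two resolutions are homologous in the four-holed
sphere, so they differ by a product of commutators. For two elements $y,z$ of
this group, the Fox derivative of $[y,z]$ is mapped to
$(1-\theta(z))\theta(\p y)+(\theta(y)-1)\theta(\p z)$, which is divisible by
$1-\zeta$. Hence $J=J_0+\sum_i(1-\zeta)\sigma_iJ_i$, with matrices $J_i$ over
$\Z[\zeta]$. Since $1-\xi$ divides $1-\zeta$ and $1-\bar\zeta$, the invariant
$x$ is admissible.

It remains to prove that $x\neq0$.
\end{emf}

\begin{emf}\label{acyclic}\emph{A knot with nonzero torsion.}
Choose $\alpha$, with end $K$, so that $\dim H^1(E_K;\rho^\alpha)$ is minimal.
We claim that this dimension is zero.

Otherwise take a cocycle $z$ that is not a coboundary. Since $\zeta\neq1$, we
may assume that $z(\mu)=0$. Choose $y$ with $z(y)\neq0$. Join two meridian
disks of $K$ by a band along $y$, so that the boundary $\kappa$ of the
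resulting disk represents $\mu y\mu^{-1}y^{-1}$. Then $\rho^\alpha(\kappa)=1$
and $z(\kappa)=(\zeta-1)z(y)\neq0$.

Let $Y$ be the exterior of $K\cup\kappa$, and let $\nu$ be the meridian of
$\kappa$. Filling $Y$ along $\nu\kappa^j$ gives the exterior of a knot $K_j$
obtained from $K$ by $|j|$ crossing changes in a ball around the disk. The
representation extends over the filling. The extension is the representation
transported along these crossing changes, since the two agree outside the ball.

Let $\Lambda\subset\C^r\oplus\C^r$ be the image of $H^1(Y;\rho^\alpha)$ under
evaluation on $(\nu,\kappa)$, and let $\Lambda_j=\{(-ja,a)\mid a\in\C^r\}$. The
twisted group $H^1(E_{K_j})$ is the preimage of $\Lambda_j$. The cocycle $z$
shows that $\Lambda\cap\Lambda_0\neq0$.

The boundary torus around $K$ is acyclic, and cup products of classes from $Y$
vanish on $[\p Y]$. So $\Lambda$ is isotropic for the form
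$\langle a_1,a_2'\rangle-\langle a_2,a_1'\rangle$. If $(-ja,a)$ and
$(-j'a',a')$ lie in $\Lambda$ and $j\neq j'$, this gives
$\langle a,a'\rangle=0$. Therefore $\Lambda\cap\Lambda_j=0$ for all but at most
$r$ values of $j$, which contradicts minimality.

Thus $H^1=0$. Also $H^0=0$, and $E_K$ has Euler characteristic zero. So $E_K$
is acyclic and $\Delta(K,\rho^\alpha)>0$.
\end{emf}

\begin{emf}\emph{A knot on which $x$ is nonzero.}
We use the Fox--Milnor argument, in its twisted form as in~\cite{KL2}. Take $K$
and $\alpha$ from~\ref{acyclic}. After multiplying $g$ by a power of $\mu$, we
have $\rho^\alpha(g)=1$. Let $U$ be a small unknot split from $K$, with
meridian $y$. For $j\geq1$ join $U$ to $K$ by a band along the word
\[
\omega=\Bigl(\prod_{i=0}^{q-1}g^iy\mu^{-1}g^{-i}\Bigr)^j,
\]
and call the band sum $K'$.

The knots $K$ and $K'$ are joined by a ribbon concordance in $M\times[0,1]$.
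Its exterior $X$ is obtained from $E_K\times[0,1]$ by adding a $1$-handle $y$
and a $2$-handle with relator $\omega\mu\omega^{-1}y^{-1}$; see~\cite{Gordon}.
Extend $\rho^\alpha$ over $X$ by $y\mapsto\zeta$, and let $\rho'$ be the
restriction to $E_{K'}$. After twisting by $\zeta^\chi$, the boundary map of
the pair $(X,E_K)$ has, up to sign, the determinant
\[
f_\chi=\det\Bigl(1-j(1-\zeta)\sum_{i=0}^{q-1}\zeta^{i\chi(g)}\Bigr)=
\begin{cases}
(1-jq(1-\zeta))^r,&\chi(g)=0,\\
1,&\chi(g)\neq0.
\end{cases}
\]

The dual decomposition of $(X,E_{K'})$ has a $2$-handle and a $3$-handle, with
the adjoint boundary map. Both pairs are acyclic, so $E_{K'}$ is acyclic
exactly when $E_K$ is. In that case multiplicativity of torsion gives
$|\tau(E_K)||f_\chi|=|\tau(X)|=|\tau(E_{K'})||f_\chi|^{-1}$. In all cases
\[
\Delta(K',\rho'\zeta^\chi)=|f_\chi|^4\,\Delta(K,\rho^\alpha\zeta^\chi).
\]

Frame $K'$ so that it lies in $\cF$, and choose a path $\alpha'$ from $K_0$ to
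$K'$. Modulo powers of $\zeta$, the representations $\rho'$ and
$\rho^{\alpha'}$ come from the same projective representation of $\pi$. They
agree on meridians, so they differ by a twist by an element of $H^1(M;\Z/q)$.
Consequently
\[
|x(\alpha')|=\Bigl|\sum_\chi\zeta^{-\chi(g)}|f_\chi|^4\,
\Delta(K,\rho^\alpha\zeta^\chi)\Bigr|.
\]
The terms with $\chi(g)\neq0$ do not depend on $j$. The other terms are
nonnegative, and the one with $\chi=0$ tends to infinity with $j$. So
$x(\alpha')\neq0$ for large $j$. This proves Lemma~\ref{eigen}.\qed
\end{emf}

\begin{prop}\label{higher}
Let $\pi_2(M)\neq0$ and $m\in d_0\Z\setminus c_0\Z$. Then some Vassiliev
invariant on $\widehat\cF$ with values in a finite group is not fixed by the
deck transformation $m$.
\end{prop}

\begin{emf}\emph{Proof of Proposition~\ref{higher}.}
It suffices to find a root of unity $\eta$ of prime power order with
$\eta^m\neq1$, and a nonzero admissible invariant $x$ with
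\begin{equation}\label{goal}
x(\beta\alpha)=\eta^{h(\beta)}x(\alpha).
\end{equation}
Indeed, such an $x$ descends to $\widehat\cF$, and $(\eta^m-1)x$ remains
nonzero modulo a high power of $1-\xi$. Let $w(\Sigma)=u\Z$, with $u\geq0$.

Suppose that $u=0$. Since $m\neq0$, we can choose a prime $p$ not dividing $m$.
Then $p$ does not divide $d_0$. Take $\eta$ of order $p$, and apply
Lemma~\ref{eigen} to $\psi=\eta^h$.

Suppose that $u\neq0$. Then $T(\pi_1(\cF))=\Sigma$ by~\ref{loops}. Let
$\ell(\alpha)$ be the signed number of all crossing changes along $\alpha$. The
track of a loop $\beta$ is an immersed torus in $M\times S^1$ with a
nonvanishing normal field, so its self-intersection number is
$\pm2\ell(\beta)$. Its homology class is $\pm[K_0\times S^1]+T(\beta)$, with
self-intersection number $\pm2w(T(\beta))$. After changing the sign of $\ell$
if necessary, we get
\[
\ell(\beta\alpha)=\ell(\alpha)+w(T(\beta)).
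\]

Since $m\notin c_0\Z$, there are a prime $p$ and a root of unity $\eta$ of
$p$-power order with $\eta^{c_0}=1$ and $\eta^m\neq1$. Choose $S_0\in\Sigma$
with $w(S_0)=u$, and a root of unity $\lambda$ of $p$-power order with
$\lambda^u=\eta^{h(S_0)}$. Consider the character $\psi=\eta^h\lambda^{-w}$ of
$\Sigma$.

We have $\psi(S_0)=1$. If $S\in\Sigma$ and $w(S)=0$, then
$uh(S)=h(S)w(S_0)-h(S_0)w(S)\in c_0\Z$, so $\psi(S)^u=1$. Thus the order $q$ of
$\psi$ is a power of $p$ dividing $u$. Extend $\psi$ to $H_2(M)$, trivially on
a complement of $\Sigma$. Let $x_\psi$ be given by Lemma~\ref{eigen}, or put
$x_\psi=1$ if $q=1$.

The invariant $\lambda^\ell$ is admissible, because
$\lambda^{\pm\sigma}=1+(\lambda^{\pm1}-1)\sigma$ for $\sigma\in\{0,1\}$. Hence
$x=\lambda^\ell x_\psi$ is admissible and nonzero, and it
satisfies~\eqref{goal}.\qed
\end{emf}

\subsection{Proof of Theorems~\ref{period} and~\ref{formula}}
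\label{proofperiod}
A loop of diffeomorphisms gives a framed self-isotopy of every knot in $\cF$,
and the value of $h$ on it does not depend on the knot. So I implies II, by
fact {\bf 1} of~\ref{facts}. Clearly II implies III.

By Propositions~\ref{cover}, \ref{orderone} and~\ref{higher}, statement III
implies that $c_0$ divides $m$. By Proposition~\ref{diffeo} this implies I.
Taking $m=c$ shows that $c_0$ divides $c$, and hence $c=c_0$.

Both Propositions~\ref{orderone} and~\ref{higher} provide invariants with
values in a finite group. If $h(\Sigma)=0$, then $d_0=0$ and only
Proposition~\ref{orderone} is needed. This gives the last two assertions of
Theorem~\ref{period}.\qed

\begin{emf}\label{torsionfree}\emph{Torsion free coefficients.}
Suppose that $\pi_2(M)\neq0$ and $c\neq0$, as in Example (3), and that $\cA$ is
torsion free. We show that $V_n^{\cF}\to V_n^{\cL}$ is an isomorphism.

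Here $w(\Sigma)\neq0$, so $d=d_0$ by~\ref{loops}. The generator $t$ of the deck
group of $\widehat\cF$ is therefore realized by sweeping a short arc over a
sphere. On a singular knot this can be done without moving the double points.
Hence $t-1$ lowers the order of an invariant, and $t$ acts unipotently on
$V_n^{\cL_p}$. By Theorem~\ref{period}, $t^{c/d}$ acts trivially. A unipotent
automorphism of finite order of a torsion free Abelian group is the identity.
So every element of $V_n^{\cL_p}=V_n^{\cL}$ descends to $\cF$.
\end{emf}

\end{document}
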